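\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kov}{K^{\rm ov}}
\newcommand{\Kle}{K^{\rm len}}

\begin{document}

\title{A lensing term in the collision-induced amplitude shift of fast 2D solitons in saturable media with weak nonlinear loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a fast collision of two two-dimensional (2D) solitons of the coupled saturable nonlinear Schr\"odinger equations with $(2m+1)$-order loss. Let $\eps$ be the loss coefficient and $v$ the relative speed. Nguyen and Huynh found by a formal calculation that the amplitude shift is $\eps/v$ times an overlap integral. We prove their formula immediately after the collision, and we prove that it does not give the lasting shift, which contains a second term of the same order $\eps/v$. This term arises because each soliton acts as a lens on the other and so changes its later self-absorption. We obtain the complete leading-order law with error bounds, for any $m\geq1$ and any impact parameter, up to distances of order $\min(1/\eps,v)$. For identical solitons with a small propagation constant $\mu$, the new term exceeds the overlap term by a factor of order $1/\mu$. For some off-center collisions it reverses the sign of the shift, so that on average the soliton keeps more power than it would without the collision.
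\end{abstract}

\maketitle

\section{Introduction}

Saturation of the nonlinear refractive index arrests the collapse of self-focused beams and allows stable 2D solitons to form \cite{VK,KA}. These solitons are described by a nonintegrable nonlinear Schr\"odinger (NLS) equation, and when perturbed they can oscillate in width over long distances \cite{Yang}. They also lose power through multiphoton absorption. Since the absorption rate depends on the intensity, a collision changes the amount of power that is lost.

For one-dimensional (1D) Kerr solitons, the amplitude shift in a fast collision was calculated for cubic loss in Ref.~\cite{PNC} and for generic nonlinear loss in Ref.~\cite{PNG}. Later studies considered the emitted radiation \cite{PC1} and the dynamics of colliding pulse sequences \cite{PC2}. Nguyen and Huynh \cite{NH} treated 2D solitons in saturable media. Using an energy balance and a fixed soliton shape, they expressed the shift through the overlap of the two beams, and they checked it by simulations that end at twice the collision distance. Off-center collisions and transverse reshaping were then analyzed for beams in linear media \cite{PHN,strong}. These calculations are formal, and at leading order they attribute the shift to absorption during the overlap. On the rigorous side, Abou Salem, Fr\"ohlich, and Sigal \cite{AFS} controlled fast collisions of lossless NLS solitons in any dimension, for distances of order $\ln v$.

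In this work, we show that absorption during the overlap is only one of two leading contributions. The collision also imprints a nonuniform phase of order $1/v$ on each soliton. The soliton then contracts or expands, and its own absorption rate changes by an amount of order $\eps/v$. The integral of this change has a nonzero mean. For the model of Ref.~\cite{NH}, we prove that the power of soliton $j$ differs from its collision-free value by
\begin{equation}
\Delta P_j(z)\simeq-\frac{2\eps}{v}\left[\Gamma_j(\eps z)\left(\Kov_j+\Kle_j\right)+R_j(z)\right].
\label{preview}
\end{equation}
Here $\Kov_j$ is the overlap integral of Ref.~\cite{NH}, $\Kle_j$ is an explicit lensing integral, and $\Gamma_j$ is an explicit slowly varying factor with $\Gamma_j(0)=1$. The remainder $R_j$ cancels $\Kle_j$ just after the collision and averages out later. The precise statement is Theorem~\ref{main}. To our knowledge, the lensing term has not been identified before, and no error bound was available for the amplitude shift in this model.

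The proof uses several known ideas. These are the eikonal phase of high-velocity scattering \cite{EW}, the separate treatment of a short interaction interval \cite{HMZ}, modulation theory with a Lyapunov functional \cite{W,FGJS}, corrected soliton profiles \cite{HZ}, and the near-identity transformations of averaging theory. The main new step is the construction of an adiabatic quantity that is accurate enough to resolve a shift of order $\eps/v$, and the calculation of its jump in the collision.

Sections \ref{s1} and \ref{s2} describe the ideal solitons and single-soliton propagation. The law (\ref{preview}) is derived in section \ref{s3}. In section \ref{size}, we determine the size and sign of the lensing term for low-amplitude solitons, and we conclude in section \ref{concl}. The appendices contain the proofs of the spectral facts and of the stability estimate.

\section{Amplitude dynamics in a fast collision of two 2D solitons}

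\subsection{The coupled NLS model and its ideal solitons}
\label{s1}

After rescaling the strength of the nonlinearity and the saturation intensity to one, the model of Ref.~\cite{NH} reads
\begin{equation}
i\partial_z\psi_j+\Delta\psi_j+f(|\psi_1|^2+|\psi_2|^2)\psi_j
=-i\eps\left[|\psi_j|^{2m}+q(|\psi_j|^2,|\psi_l|^2)\right]\psi_j .
\label{model}
\end{equation}
Here $\{j,l\}=\{1,2\}$, $\bx=(x,y)\in\mathbb R^2$, $m\geq1$ is an integer, and
\[
f(\rho)=\frac{\rho}{1+\rho},\qquad
q(\rho,\rho')=\sum_{k=1}^m\binom mk\binom{m+1}k\rho^{m-k}\rho'^{\,k}.
\]
We write $\ip ab={\rm Re}\int\bar a\,b\,d\bx$, and $\|\cdot\|$ for the $L^2$ norm. A dot denotes $d/dz$. Let $F(\rho)=\int_0^\rho f$, $G(u)=f(|u|^2)u$, $\Lambda(u)=|u|^{2m}u$, and
\[
S_\mu(u)=\frac12\int\left[|\nabla u|^2+\mu|u|^2-F(|u|^2)\right]d\bx,\qquad
S_\mu'(u)=-\Delta u+\mu u-G(u).
\]

For each $\mu\in(0,1)$, the equation $S_\mu'(U)=0$ has a positive, radial, strictly decreasing, exponentially decaying solution $U=U_\mu$. It minimizes $\|\nabla u\|^2$ among nonzero $u$ with $\int[F(u^2)-\mu u^2]d\bx=0$ \cite{BGK}. It is the only positive radial decaying solution, by the criterion of Ref.~\cite{KZ}. Indeed, the logarithmic slope of $G(u)-\mu u$ is $1+2f(1-f)/(f-\mu)$. This slope is at most $1$ where $f<\mu$, and it decreases from $\infty$ to $1$ where $f>\mu$.

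For real $\eta_r,\eta_i$ we have $S_\mu''(U)(\eta_r+i\eta_i)=L_+\eta_r+iL_-\eta_i$, where
\[
L_-=-\Delta+\mu-f(U^2),\qquad L_+=L_--2U^2f'(U^2).
\]
The operator $L_-$ is nonnegative, and its kernel is spanned by $U$. We set
\[
\cP(\mu)=\int U_\mu^2\,d\bx,\qquad \cN(\mu)=\int U_\mu^{2m+2}\,d\bx .
\]

\begin{lemma}\label{spec}
For $0<\mu<1$, the operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_xU$ and $\partial_yU$. The family $U_\mu$ is smooth in $\mu$, $L_+\partial_\mu U=-U$, and $\cP'(\mu)=2\ip U{\partial_\mu U}>0$.
\end{lemma}

The last inequality is the Vakhitov--Kolokolov condition \cite{VK}. We claim no novelty for the lemma, and prove it in Appendix \ref{appA} so that no spectral hypothesis is needed. By Weinstein's argument \cite{W}, the lemma implies
\begin{equation}
\ip{S_\mu''(U)\eta}{\eta}\geq c_0\|\eta\|_{H^1}^2
\quad\text{if }\eta\perp U,\ i\partial_\mu U,\ \partial_xU,\ \partial_yU,
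\label{coer}
\end{equation}
with $c_0>0$ locally uniform in $\mu$.

We will need the radial function
\begin{equation}
W_\mu=L_+^{-1}U^{2m+1}+\frac{\cN'(\mu)}{(m+1)\cP'(\mu)}\,\partial_\mu U .
\label{W}
\end{equation}
It is characterized by $\ip WU=0$ and $L_+W-U^{2m+1}\in\mathbb RU$.

\subsection{Single-soliton propagation}
\label{s2}

A single beam obeys
\begin{equation}
\partial_zu=i\left[\Delta u+G(u)\right]-\eps\Lambda(u).
\label{single}
\end{equation}
The usual adiabatic approximation \cite{KM} lets soliton $j$ move along the family $U_\mu$, with $\mu\simeq\bar\mu_j(\eps z)$ and
\begin{equation}
\frac{d\bar\mu_j}{d\tau}=-\frac{2\cN(\bar\mu_j)}{\cP'(\bar\mu_j)},\qquad \bar\mu_j(0)=\mu_{j0}\in(0,1).
\label{adia}
\end{equation}
In contrast with Ref.~\cite{NH}, the shape changes along with the amplitude. The right-hand side is $O(\bar\mu_j^m)$ near zero (section \ref{size}), so the solution exists for all $\tau\geq0$.

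Fix $\tau_0>0$ and a compact interval $J\subset(0,1)$ whose interior contains $\bar\mu_j([0,\tau_0])$ for $j=1,2$. Fix $\kappa>0$ with $\kappa^2<\min J$. We call a family $h(\bx;\mu,\eps)$ \emph{localized} if each derivative in $\bx$ and $\mu$ is $O(e^{-\kappa|\bx|})$, uniformly for $\mu\in J$ and small $\eps$. Let $\cS$ be the set of radial, complex-valued, localized families. Then $U\in\cS$. By elliptic regularity and the decay of the resolvent kernel, $L_+^{-1}$ preserves $\cS$, and so does $L_-^{-1}$ on functions orthogonal to $U$.

The shift that we seek can be much smaller than the error of the adiabatic approximation. We therefore correct the profile.

\begin{lemma}\label{dress}
For each $N\geq0$ there are $Q^{[N]}=U+\sum_{k=1}^N\eps^kQ_k$, with $Q_k\in\cS$, and a smooth real function $g^{[N]}=\sum_{k=1}^N\eps^kg_k(\mu)$, such that $Q=Q^{[N]}$ and $g=g^{[N]}$ satisfy
\begin{equation}
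g\,\partial_\mu Q=-iS_\mu'(Q)-\eps\Lambda(Q)+\varrho,\qquad \varrho\in\eps^{N+1}\cS .
\label{Q}
\end{equation}
The coefficients do not depend on $N$, and $g_1=-2\cN/\cP'$.
\end{lemma}

\noindent\emph{Proof.} Expand $S_\mu'(Q)=i[g\partial_\mu Q+\eps\Lambda(Q)]$ in powers of $\eps$. At order $k$ we obtain
\[
L_+{\rm Re}\,Q_k={\rm Re}\,h_k,\qquad L_-{\rm Im}\,Q_k=g_k\partial_\mu U+{\rm Im}\,h_k,
\]
where $h_k\in\cS$ is determined by the lower orders and $h_1=iU^{2m+1}$. The first equation is solvable among radial functions. Since $\ip U{\partial_\mu U}\neq0$, exactly one $g_k$ makes the second solvable. We normalize its solution by $\ip{{\rm Im}\,Q_k}U=0$. Taylor's theorem bounds $\varrho$. $\square$

\subsection{The collision-induced amplitude shift}
\label{s3}

Let soliton $j$ start at $\bx_{j0}$ with velocity $\mathbf d_j$. We pass to its own frame by
\[
\psi_j=e^{i\mathbf d_j\cdot\bx/2-i|\mathbf d_j|^2z/4}\,u_j(\bx-\bx_{j0}-\mathbf d_jz,z).
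\]
Put $v=|\mathbf d_2-\mathbf d_1|$ and $\delta=1/v$. Choose the axes so that the relative position is
\[
\mathbf s(z)=\bx_{20}-\bx_{10}+(\mathbf d_2-\mathbf d_1)z=(vz-D,\ y_c).
\]
Thus $y_c$ is the impact parameter, the collision occurs at $z_c=D/v$, and the initial separation is restored at $z_f=2z_c$. With $\mathbf s_1=\mathbf s$, $\mathbf s_2=-\mathbf s$, and $\tilde u_l=u_l(\cdot-\mathbf s_j)$, equation (\ref{model}) becomes
\begin{equation}
\partial_zu_j=i\left[\Delta u_j+G(u_j)\right]-\eps\Lambda(u_j)+I_j,\qquad I_j=(iV_j-\eps q_j)u_j,
\label{frame}
\end{equation}
where $V_j=f(|u_j|^2+|\tilde u_l|^2)-f(|u_j|^2)$ and $q_j=q(|u_j|^2,|\tilde u_l|^2)$.

We work in the space $X$ with norm $\|u\|_{H^2}+\|\,|\bx|u\|$. The nonlinearity is smooth and of polynomial growth. Hence the problem is locally well posed in $X$, and a solution continues as long as its $H^1$ norm is bounded \cite{Kato}. Fix an integer $n\geq1$ and $C_0>0$, and assume that
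\begin{equation}
0<\eps^nv\leq C_0,\qquad D_0\ln v\leq D\leq v/2,\qquad
\big\|u_j(0)-e^{i\alpha_j}Q^{[n-1]}_{\mu_{j0}}\big\|_X\leq C_0\delta
\label{hyp}
\end{equation}
for some phases $\alpha_j$. The case $n=1$ includes the ideal solitons $U_{\mu_{j0}}$ used in Ref.~\cite{NH}. Larger $n$ allow $\eps v\gg1$.

All constants below depend only on $m,n,C_0,\mu_{10},\mu_{20},y_c$, and $\tau_0$, and $v$ is large. We choose $D_0$ so large that the exponentially small overlap terms are $O(\delta^6)$ at separations of at least $D/2$. From now on $Q=Q^{[2n]}$ and $g=g^{[2n]}$. Then $Q-Q^{[n-1]}=O(\delta)$ and $\varrho=O(\eps\delta^2)$.

Let $u_j^0$ solve equation (\ref{single}) with the same initial data as $u_j$. A superscript $0$ always refers to this collision-free solution. We define
\[
P_j=\|u_j\|^2,\qquad \Delta P_j=P_j-P_j^0,\qquad A_j=\left[P_j/\cP(\mu_{j0})\right]^{1/2}.
\]
Then $A_j$ is the amplitude parameter that enters the energy balance of Ref.~\cite{NH}. With $U_j=U_{\mu_{j0}}$ and $W_j=W_{\mu_{j0}}$, we introduce
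\begin{align}
\Theta_1(x,y)&=\int_{\mathbb R}\left[f\big(U_1^2(x,y)+U_2^2(t,y-y_c)\big)-f\big(U_1^2(x,y)\big)\right]dt,\nonumber\\
\Kov_1&=\int_{\mathbb R^3}q\big(U_1^2(x,y),U_2^2(t,y-y_c)\big)\,U_1^2(x,y)\,dt\,dx\,dy,\label{Kov}\\
\Kle_1&=2(m+1)\int_{\mathbb R^2}W_1\,\Theta_1\,U_1\,dx\,dy.\label{Klen}
\end{align}
The quantities for soliton 2 follow by exchanging the indices and replacing $y_c$ by $-y_c$.

The derivation has three steps. We first calculate what happens during the collision. We then construct the adiabatic quantity, and finally compare its values with and without the collision.

\subsubsection{The collision interval}

Let $u_j^*=e^{i\gamma_j^*}Q_{\mu_j^*}$, where $\dot\mu_j^*=g(\mu_j^*)$, $\dot\gamma_j^*=\mu_j^*$, $\mu_j^*(0)=\mu_{j0}$, and $\gamma_j^*(0)=\alpha_j$. By equation (\ref{Q}), $u_j^*$ solves equation (\ref{single}) up to $O(\eps\delta^2)$ in $X$.

\begin{lemma}\label{window}
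On $[0,z_f]$, both $u_j$ and $u_j^0$ are within $C\delta$ of $u_j^*$ in $X$. At $z=z_f$,
\begin{align}
e^{-i\gamma_j^*}(u_j-u_j^0)&=i\delta\,\Theta_jU_j+O_{L^2}\big(\delta(\eps+z_f)\big),\label{kick}\\
\Delta P_j&=-2\eps\delta\left[\Kov_j+O(\eps+z_f)\right].\label{direct}
\end{align}
\end{lemma}

\noindent\emph{Proof.} Let $I_j^*$ be $I_j$ evaluated on $(u_1^*,u_2^*)$. Then $\|I_j^*\|_X\leq Ce^{-\kappa|\mathbf s|/2}$, and so $\int_0^{z_f}\|I_j^*\|_Xdz\leq C\delta$. The group $e^{iz\Delta}$ is bounded on $X$ for $|z|\leq1$. The nonlinear terms in equation (\ref{frame}) are Lipschitz on bounded sets of $X\times X$, uniformly in $\mathbf s$. This holds because $H^2$ is a translation-invariant algebra and the weight can always be placed on the factor $u_j$. Duhamel's formula and Gronwall's inequality give the first claim.

It follows that $I_j-I_j^*$, $G(u_j)-G(u_j^0)$, and $\Lambda(u_j)-\Lambda(u_j^0)$ are $O(\delta)$ in $L^2$. Also $\|(e^{iz\Delta}-1)I_j^*\|\leq|z|\,\|I_j^*\|_{H^2}$. Duhamel's formula for the difference therefore yields
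\[
(u_j-u_j^0)(z_f)=\int_0^{z_f}I_j^*\,dz+O_{L^2}(\delta z_f).
\]
In $I_j^*$ we drop the term with $q_j$, replace the profiles by $U_1,U_2$, and replace the phase by $\gamma_j^*(z_f)$. The resulting error in the integrand is at most $C(\eps+z_f)e^{-\kappa|\mathbf s|/2}$. For $j=1$ we substitute $t=x-vz+D$ and extend the range of $t$ to $\mathbb R$, with an error $O(\delta^6)$. This gives equation (\ref{kick}), and the case $j=2$ is symmetric.

Equation (\ref{direct}) follows in the same way from the exact balance
\begin{equation}
\dot P_j=-2\eps\int|u_j|^{2m+2}d\bx-2\eps\int q_j|u_j|^2d\bx .
\label{balance}
\end{equation}
The first term differs from its collision-free value by $O(\eps\delta)$, which contributes $O(\eps\delta z_f)$. The second term integrates to $-2\eps\delta[\Kov_j+O(\eps+z_f)]$. $\square$

\subsubsection{The adiabatic quantity after the collision}

For $z\geq z_f$ we write
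\begin{equation}
u_j=e^{i\gamma_j}w_j(\cdot-\xi_j),\qquad w_j=Q_{\mu_j}+\eta_j,\qquad
\eta_j\perp Q,\ i\partial_\mu U,\ \partial_xU,\ \partial_yU .
\label{dec}
\end{equation}
Profiles are evaluated at $\mu_j(z)$, and we omit $j$ when possible. Since $\cP'\neq0$, the implicit function theorem gives this decomposition near the soliton family, with $C^1$ parameters. At $z_f$, the parameters $(\gamma,\mu,\xi)$ are within $C\delta$ of $(\gamma^*,\mu^*,0)$, and $\|\eta\|_X\leq C\delta$.

Put $a=\dot\gamma-\mu$, $\nu=\dot\mu-g(\mu)$, and $\cD=S_\mu'(w)-S_\mu'(Q)$. Equations (\ref{Q}) and (\ref{frame}) give
\begin{equation}
\partial_z\eta=-i\cD-\eps\left[\Lambda(w)-\Lambda(Q)\right]-iaw+\dot\xi\cdot\nabla w-\nu\partial_\mu Q-\varrho+I,
\label{eta}
\end{equation}
where $I$ is now expressed in the coordinates and phase of $w$. The next estimate is proved in Appendix \ref{appB}.

\begin{proposition}\label{stab}
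There is $c>0$ such that the solution and the decomposition (\ref{dec}) exist for $z_f\leq z\leq Z:=\min(\tau_0/\eps,\,cv)$. On this interval,
\[
\|\eta_j\|_{H^1}+|\dot\xi_j|\leq C\delta,\qquad |a_j|+|\nu_j|\leq C(\eps\delta+\delta^2),\qquad|\mu_j-\bar\mu_j(\eps z)|\leq C(\eps+\delta).
\]
Moreover, $\int q_j|w_j|^2d\bx=O(\delta^2)$, and $\ip h{I_j}=O(\delta^2)$ for each localized $h$. The same holds for $u_j^0$, with $I_j=q_j=0$.
\end{proposition}

The next lemma shows that a radial linear functional of $\eta$ is a derivative in $z$, up to smaller terms. It does not require $\eta$ to decay, so internal modes are allowed.

\begin{lemma}\label{homol}
For each $h\in\cS$ there are $p=\cK h$ and $h^\sharp$ in $\cS$, the same for $u_j$ and $u_j^0$, such that $p\perp iU,\partial_\mu U$ and
\begin{equation}
\frac d{dz}\ip p\eta=\ip h\eta+\eps\ip{h^\sharp}\eta+O(\eps^2\delta+\delta^2).
\label{hom}
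\end{equation}
The map $\cK$ is real-linear, and $\cK(U^{2m+1})=-iW$.
\end{lemma}

\noindent\emph{Proof.} Write $h=h_r+ih_i$, and define $p=p_r+ip_i$ by
\[
L_-p_r=h_i-c_1\partial_\mu U,\qquad L_+p_i=-h_r+c_2U .
\]
We choose $c_1(\mu,\eps)$ to make the first equation solvable, and add a multiple of $U$ to $p_r$ so that $\ip{p_r}{\partial_\mu U}=0$. We choose $c_2(\mu,\eps)$ so that $\ip{p_i}U=0$. All three choices are possible because $\ip U{\partial_\mu U}\neq0$. For $h=U^{2m+1}$ they give $p=-iW$.

By the orthogonality conditions in (\ref{dec}),
\[
\ip p{-iS_\mu''(U)\eta}=\ip{L_-p_r}{\eta_i}-\ip{L_+p_i}{\eta_r}=\ip h\eta+c_2\ip{Q-U}\eta .
\]
Now differentiate $\ip p\eta$ and use equation (\ref{eta}). Apart from $\ip h\eta$, four terms are linear in $\eta$ and free of $a,\nu,\dot\xi$:
\[
c_2\ip{Q-U}\eta,\quad g\ip{\partial_\mu p}\eta,\quad\ip p{-i[S_\mu''(Q)-S_\mu''(U)]\eta},\quad-\eps\ip p{\Lambda'(Q)\eta}.
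\]
Their sum has the form $\eps\ip{h^\sharp}\eta$ with $h^\sharp\in\cS$.

The Taylor remainders of $G$ and $\Lambda$ contribute $O(\delta^2)$, by the Sobolev inequality. So do $\varrho$ and $I$. Since $p\perp iU,\partial_\mu U$, the terms with $a$ and $\nu$ are $O((|a|+|\nu|)(\eps+\delta))=O(\eps^2\delta+\delta^2)$. Since $p$ and $Q$ are radial, the term with $\dot\xi$ is $\ip p{\dot\xi\cdot\nabla\eta}=O(\delta^2)$. $\square$

\medskip
For small $\eps$, the function $\|Q_\mu\|^2$ is increasing in $\mu$. We can therefore define $\Phi_\eps$ by
\[
\Phi_\eps(\|Q_\mu\|^2)=\int|Q_\mu|^{2m+2}d\bx .
\]
Then $\Phi_\eps=\Phi_0+O(\eps)$ in $C^2$, and $\Phi_0(\cP(\mu))=\cN(\mu)$. Because $\eta\perp Q$, we have $P=\|Q_\mu\|^2+O(\delta^2)$. The balance (\ref{balance}) becomes
\begin{equation}
\dot P=-2\eps\Phi_\eps(P)-\eps\ip h\eta+O(\eps\delta^2),\qquad h=4(m+1)\Lambda(Q).
\label{Pdot}
\end{equation}
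The middle term has size $\eps\delta$, which is the size of the whole shift (\ref{direct}). It is absent from the calculation in Ref.~\cite{NH}.

To remove this term, we take
\begin{equation}
p=\cK h=-4(m+1)iW+O(\eps),\qquad \mathcal J_1=P+\eps\ip p\eta .
\label{p}
\end{equation}
By equation (\ref{hom}) and a Taylor expansion of $\Phi_\eps$,
\[
\dot{\mathcal J}_1=-2\eps\Phi_\eps(\mathcal J_1)+\eps^2\ip{h_*}\eta+O(\eps^3\delta+\eps\delta^2),\qquad h_*=h^\sharp+2\Phi_\eps'(\|Q_\mu\|^2)\,p\in\cS .
\]
The bound $O(\eps^2\delta)$ on the remaining linear term is not sufficient over a distance $1/\eps$. We therefore apply Lemma \ref{homol} once more and set $\mathcal J=\mathcal J_1-\eps^2\ip{\cK h_*}\eta$. This quantity satisfies
\begin{equation}
\dot{\mathcal J}=-2\eps\Phi_\eps(\mathcal J)+O(\eps^3\delta+\eps\delta^2),\qquad \mathcal J=P+\eps\ip p\eta+O(\eps^2\delta).
\label{J}
\end{equation}
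The same relations hold for $\mathcal J^0$, with the same $\Phi_\eps$.

\subsubsection{The jump and its propagation}

Define
\begin{equation}
R(z)=\frac{\ip{p_\mu}\eta-\ip{p_{\mu^0}}{\eta^0}}{2\delta}.
\label{R}
\end{equation}
To evaluate $R(z_f)$, put $Q_*=Q_{\mu^*}$. Expanding the decomposition (\ref{dec}) about $(\gamma^*,\mu^*,0)$ gives
\[
\eta=(e^{-i\gamma^*}u-Q_*)-i(\gamma-\gamma^*)Q_*+\xi\cdot\nabla Q_*-(\mu-\mu^*)\partial_\mu Q_*+O_{L^2}(\delta^2).
\]
The radial function $p$ is orthogonal to $iU$, $\partial_\mu U$, and $\nabla U$. Hence
\[
\ip{p_\mu}\eta=\ip{p_{\mu^*}}{e^{-i\gamma^*}u-Q_*}+O(\eps\delta+\delta^2),
\]
and the same holds for $u^0$. We subtract the two relations and use equations (\ref{kick}) and (\ref{p}), together with $\delta\leq z_f$. This yields $R(z_f)=-\Kle+O(\eps+z_f)$. Combining it with equations (\ref{direct}) and (\ref{J}), we obtain the jump
\begin{equation}
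(\mathcal J-\mathcal J^0)(z_f)=-2\eps\delta\left[\Kov+\Kle+O(\eps+z_f)\right].
\label{jump}
\end{equation}

By Proposition \ref{stab}, both $\mathcal J$ and $\mathcal J^0$ equal $\cP(\bar\mu(\eps z))+O(\eps+\delta)$. Subtracting their equations, we get
\begin{equation}
\frac d{dz}(\mathcal J-\mathcal J^0)=-2\eps\left[\Phi_0'\big(\cP(\bar\mu(\eps z))\big)+O(\eps+\delta)\right](\mathcal J-\mathcal J^0)+O(\eps^3\delta+\eps\delta^2).
\label{diff}
\end{equation}
By equation (\ref{adia}), the equation $d\Gamma/d\tau=-2\Phi_0'(\cP(\bar\mu))\Gamma$ with $\Gamma(0)=1$ has the solution
\begin{equation}
\Gamma_j(\tau)=\cN(\bar\mu_j(\tau))/\cN(\mu_{j0}).
\label{Gamma}
\end{equation}
We integrate equation (\ref{diff}) from the value (\ref{jump}) and use $\eps z\leq\tau_0$. The result is
\[
\mathcal J-\mathcal J^0=-2\eps\delta\left[\Gamma(\eps z)(\Kov+\Kle)+O(\eps+z_f+\delta z)\right].
\]
Equations (\ref{J}) and (\ref{R}) also give $\Delta P=\mathcal J-\mathcal J^0-2\eps\delta R+O(\eps^2\delta)$.

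It remains to describe $R$. Proposition \ref{stab} and equation (\ref{hom}) show that $R$ and $\dot R$ are bounded. Lemma \ref{homol}, applied with $p$ in place of $h$, gives
\[
\ip p\eta=\frac d{dz}\ip{\cK p}\eta+O(\eps\delta+\delta^2),
\]
and likewise for $\eta^0$. Thus $R$ is the derivative of a bounded function, up to $O(\eps+\delta)$. We have proved the following result.

\begin{theorem}\label{main}
Fix integers $m,n\geq1$, $\mu_{10},\mu_{20}\in(0,1)$, $y_c\in\mathbb R$, and $C_0,\tau_0>0$. There are positive constants $v_0,D_0,c,C$ with the following property. If $v\geq v_0$ and the conditions (\ref{hyp}) hold, then for $j=1,2$ and $z_f\leq z\leq Z=\min(\tau_0/\eps,\,cv)$,
\begin{equation}
\left|\Delta P_j(z)+\frac{2\eps}v\left[\Gamma_j(\eps z)\big(\Kov_j+\Kle_j\big)+R_j(z)\right]\right|\leq C\,\frac\eps v\left(\eps+z_f+\frac zv\right).
\label{law}
\end{equation}
Here $\Kov_j$, $\Kle_j$, and $\Gamma_j$ are given by equations (\ref{Kov}), (\ref{Klen}), and (\ref{Gamma}). The function $R_j$ satisfies $|R_j|\leq C$ and
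\[
|R_j(z)+\Kle_j|\leq C(\eps+z),\qquad
\left|\int_{z_1}^{z_2}R_j\,dz\right|\leq C\left[1+\left(\eps+\frac1v\right)(z_2-z_1)\right]
\]
for all $z_f\leq z_1<z_2\leq Z$.
\end{theorem}

Let us express the theorem in terms of $\Delta A_j=A_j-A_j^0$. For $z_f\leq z\leq1$, it gives
\begin{equation}
\Delta A_j(z)=-\frac{\eps}{v\,\cP(\mu_{j0})}\left[\Kov_j+O(\eps+z)\right].
\label{early}
\end{equation}
For $y_c=0$, this is the formula of Ref.~\cite{NH} at unit initial amplitudes, now with an error bound. It is accurate when $z$ is small, as it is at the end of the simulations of fast collisions in that work. In contrast, for $2\leq L\leq Z$,
\begin{equation}
\frac1{L-z_f}\int_{z_f}^L\Delta A_j\,dz=-\frac{\eps}{v\,\cP(\mu_{j0})}\left[\Kov_j+\Kle_j+O\!\left(\frac1L+z_f+\eps L+\frac Lv\right)\right].
\label{late}
\end{equation}
The lasting shift is thus governed by $\Kov_j+\Kle_j$. Both terms are independent of the initial phases, and the collision angle enters only through $v$.

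When $\eps v\gg1$ and $z_f\ll1$, the error in equation (\ref{law}) is small compared with $\eps/v$ on the whole interval $z\leq\tau_0/\eps$. Over this interval the soliton itself changes by an amount of order one. In the same regime the theorem also determines the shift of the propagation constant. Indeed, $P=\|Q_\mu\|^2+O(\delta^2)$ implies
\[
\mu_j-\mu_j^0=\Delta P_j/\cP'(\bar\mu_j)+O(\eps^2\delta+\delta^2).
\]

Since $\ip WU=0$, a uniform phase $\Theta$ makes no contribution to equation (\ref{Klen}). The leading-order phase is uniform for 1D Kerr solitons, and it vanishes in a linear medium. This explains why no such term appears in Refs.~\cite{PNC,PNG,PHN}.

\section{Size and sign of the lensing term}
\label{size}

We now show that $\Kle$ does not vanish in general, and that it can dominate $\Kov$. We take identical solitons, $\mu_{10}=\mu_{20}=\mu$, and write $y_c=\beta/\sqrt\mu$. Let $\Psi_0$ be the Townes profile, that is, the positive radial decaying solution of $-\Delta\Psi_0+\Psi_0=\Psi_0^3$. Define
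\[
N_k=\int\Psi_0^{2k}d\bx,\qquad T_k(y)=\int\Psi_0^{2k}(x,y)\,dx,\qquad \mathcal C(\beta)=\int T_1(y)T_1(y-\beta)\,dy .
\]

\begin{proposition}\label{small}
For fixed $\beta$ and $\mu\to0$,
\begin{align}
\Kov&=\mu^{m-1/2}\left[\sum_{k=1}^m\binom mk\binom{m+1}k\int T_{m+1-k}(y)T_k(y-\beta)\,dy+O(\mu)\right],\label{asov}\\
\Kle&=\mu^{m-3/2}\left[\frac{3mN_{m+1}}{8N_3}\,\frac d{d\beta}\big(\beta\,\mathcal C(\beta)\big)+O(\mu)\right].\label{aslen}
\end{align}
Consequently:

(a) For head-on collisions, $\mu\Kle/\Kov$ tends to a positive constant as $\mu\to0$.

(b) There is an open interval of $\beta>0$ such that, for each $\beta$ in it and all sufficiently small $\mu$, we have $\Kov+\Kle<0<\Kov$.

(c) For head-on collisions, $\Kle\neq0$ for all $\mu\in(0,1)$ outside a set with no accumulation point in $(0,1)$.
\end{proposition}

\noindent\emph{Proof.} Write $U_\mu(\bx)=\sqrt\mu\,\Psi_\mu(\sqrt\mu\,\bx)$, so that $-\Delta\Psi_\mu+\Psi_\mu=\Psi_\mu^3/(1+\mu\Psi_\mu^2)$. The operator $L_0=-\Delta+1-3\Psi_0^2$ is invertible on radial functions \cite{Kwong}. The implicit function theorem gives a smooth branch of positive solutions through $\Psi_0$, in exponentially weighted Sobolev spaces. By uniqueness, this branch is $\Psi_\mu$. Equation (\ref{asov}) then follows by rescaling the three integration variables in equation (\ref{Kov}).

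At $\mu=0$ we have $L_0\partial_\mu\Psi=-\Psi_0^5$ and $L_0(\Psi_0+\bx\cdot\nabla\Psi_0)=-2\Psi_0$. Therefore
\[
\cP'(\mu)=\ip{\Psi_0+\bx\cdot\nabla\Psi_0}{\Psi_0^5}+O(\mu)=\tfrac23N_3+O(\mu).
\]
Also $\cN=\mu^m[N_{m+1}+O(\mu)]$ and $\cN'=\mu^{m-1}[mN_{m+1}+O(\mu)]$. Inserting equation (\ref{W}) into equation (\ref{Klen}), we obtain
\begin{equation}
\Kle=2(m+1)\ip{L_+^{-1}U^{2m+1}}{\Theta U}+\frac{\cN'}{\cP'}\int\Theta\,\partial_\mu(U^2)\,d\bx .
\label{split}
\end{equation}
In the variables $\mathbf X=(X,Y)=\sqrt\mu\,\bx$,
\[
\Theta=\sqrt\mu\left[T_1(Y-\beta)+O(\mu)\right],\qquad\partial_\mu(U^2)=\tfrac12\nabla_{\mathbf X}\cdot(\mathbf X\Psi_0^2)+O(\mu).
\]
The first error is uniform and the second decays exponentially. By scaling, the first term in equation (\ref{split}) is $O(\mu^{m-1/2})$. Up to $O(\mu^{1/2})$, the integral in the second term is
\[
\frac1{2\sqrt\mu}\int T_1(Y-\beta)\,(YT_1)'(Y)\,dY=\frac1{2\sqrt\mu}\frac d{d\beta}\int Y\,T_1(Y)T_1(Y-\beta)\,dY=\frac{(\beta\,\mathcal C)'}{4\sqrt\mu}.
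\]
The last equality uses the substitution $Y\to\beta-Y$ and the evenness of $T_1$. This proves equation (\ref{aslen}).

Statement (a) follows from $(\beta\mathcal C)'(0)=\mathcal C(0)>0$. The function $\beta\mathcal C(\beta)$ is positive for $\beta>0$ and tends to zero at infinity. Its derivative is therefore negative on an open interval, which gives (b).

For (c), note that $U_\mu$ and $W_\mu$ are real-analytic in $\mu$ with values in $H^2$, by the analytic implicit function theorem. The integrand of $\Theta_1$ equals $U_2^2/[(1+U_1^2)(1+U_1^2+U_2^2)]$, and $\sup_y\int|U_2(t,y)|^2dt\leq C\|U_2\|_{H^1}^2$. Hence $\Theta_1\in L^\infty$ depends analytically on $(U_1,U_2)\in H^2\times H^2$. Thus $\Kle$ is real-analytic in $\mu$ for $y_c=0$, and by (a) it is not identically zero. $\square$

\medskip
In these statements $\mu$ is fixed first, and Theorem \ref{main} is then applied with $v$ large. By (c), the overlap formula gives the wrong leading coefficient for the lasting shift in head-on collisions of identical solitons, except at isolated values of $\mu$. By (a), it underestimates the shift by an arbitrarily large factor at low amplitudes.

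In case (b), equations (\ref{early}) and (\ref{late}) have opposite signs. The collision first removes power, but it also defocuses the soliton. The reduced self-absorption then more than compensates for the initial loss.

\section{Conclusions}
\label{concl}

We obtained the leading-order amplitude shift in a fast collision of two 2D solitons in a saturable medium with weak $(2m+1)$-order loss, together with error bounds. The overlap formula of Ref.~\cite{NH} is correct immediately after the collision. The lasting shift also contains the lensing term (\ref{Klen}), which has the same order in $\eps$ and $v$. Its evaluation requires only the soliton profiles and the solution of linear radial equations. For low-amplitude solitons it is in general the dominant term, and it can reverse the sign of the shift.

The result has three limitations. First, it concerns the amplitude defined through the power, rather than the peak value of the field, which can oscillate at order $1/v$. Second, it resolves the shift only for $z\ll v$, because the terms quadratic in the deformation of the soliton are bounded but not calculated. Third, the constants are not explicit and are not uniform as $\mu\to0$. No simulations were performed. A numerical test of equation (\ref{late}) would have to follow the solitons over several periods of their internal oscillation after the collision.

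\appendix

\section{Spectral properties of the ideal solitons}
\label{appA}

We prove Lemma \ref{spec}. Here $f$ stands for $f(U^2(r))$, which is strictly decreasing in $r=|\bx|$. Since $U^2f'(U^2)=f(1-f)$, direct calculation gives
\begin{equation}
L_+U=-2f(1-f)U,\qquad L_+(rU')=2(f-\mu)U .
\label{ids}
\end{equation}
The first identity shows that $L_+$ has a negative eigenvalue. It has only one, because $U$ is a minimizer under a single constraint. In the nonradial sectors, the kernel is spanned by $\partial_xU$ and $\partial_yU$, by the usual positivity argument based on $U'<0$ \cite{W}.

A nonzero radial element of the kernel would be the second radial eigenfunction, and so would change sign exactly once. By (\ref{ids}), it would be orthogonal to both $f(1-f)U$ and $(f-\mu)U$. The ratio $(f-\mu)/[f(1-f)]$ is strictly increasing in $f$, because its derivative has the sign of $(f-\mu)^2+\mu(1-\mu)$. Some combination of these two functions therefore changes sign only at the same point as the eigenfunction, which is a contradiction. Hence $L_+$ is invertible on radial functions. It follows that $U_\mu$ is smooth in $\mu$ and that $\phi=\partial_\mu U$ satisfies $L_+\phi=-U$.

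Next we show that $\phi(0)>0$. Let $\mathcal G$ be the decaying radial Green function of $L_+$ with pole at the origin. It is positive near $r=0$. By (\ref{ids}),
\[
\int\mathcal Gf(1-f)U\,d\bx=-U(0)/2<0,\qquad\int\mathcal G(f-\mu)U\,d\bx=0 .
\]
Thus $\mathcal G$ has a zero $r_1$. It has no other zero. Otherwise, its restrictions to two outer nodal regions would span a two-dimensional radial space on which the form of $L_+$ vanishes, although the second radial eigenvalue is positive.

Suppose that $f(r_1)\leq\mu$. On $r>r_1$, the functions $-\mathcal G$ and $-rU'$ are positive and $L_+(-rU')\geq0$. Green's identity then gives
\[
0\leq\int_{r>r_1}\mathcal G\,L_+(rU')\,d\bx=-2\pi r_1^2\,U'(r_1)\,\mathcal G'(r_1)<0,
\]
which is impossible. So $f(r_1)>\mu$. Moreover,
\[
0<\int\mathcal G\,[f-f(r_1)]U\,d\bx=[\mu-f(r_1)]\int\mathcal GU\,d\bx .
\]
Therefore $\phi(0)=-\int\mathcal GU\,d\bx>0$.

The restriction of $\phi$ to any component of $\{\phi>0\}$ is a negative direction for $L_+$. Hence there is only one component, and it is a disk $r<r_2$ or the whole plane. In the second case $\cP'>0$ is immediate. In the first case, pairing (\ref{ids}) with $\phi$ gives
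\[
\ip\phi{f(1-f)U}=\ip\phi{(f-\mu)U}=\cP/2 .
\]
Subtracting, and using $f^2=U^2f(1-f)$, we obtain
\[
\mu\ip\phi U=\ip\phi{U^2f(1-f)U}\geq U^2(r_2)\ip\phi{f(1-f)U}>0 .\qquad\square
\]

\section{Stability after the collision}
\label{appB}

We prove Proposition \ref{stab} for the coupled solution. For $u_j^0$, one omits all the coupling terms. Put $E=\delta+\|\eta_1\|_{H^1}+\|\eta_2\|_{H^1}$. Consider the maximal interval starting at $z_f$, and contained in $[z_f,Z]$, on which
\begin{equation}
E\leq M\delta,\qquad|\xi_j|\leq1,\qquad\mu_j\in J .
\label{boot}
\end{equation}
We will choose $M$ large, then $c$ small, and then $v_0$ large. The constants $C$ below do not depend on $M$ or $c$.

Since $z\geq2z_c$, the distance $\sigma=|\mathbf s+\xi_2-\xi_1|$ between the centers satisfies $\sigma\geq vz/4\geq D/2$. In expressions that involve both beams, we translate each $w_j$, $Q_j=Q_{\mu_j}$, and $\eta_j$ to its center in a common frame. (In this appendix $Q_j$ denotes the profile of beam $j$.) We have $0\leq V_j\leq|w_l|^2$, and $q_j$ contains a factor $|w_l|^2$. The embedding $H^1\subset L^p$ for $2\leq p<\infty$ and the small overlap of the profiles then give
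\begin{equation}
|\ip h{I_j}|+|\ip h{iV_jw_j}|+\int|w_1|^2|w_2|^2(1+|w_1|+|w_2|)^{2m}d\bx\leq CE^2
\label{coupl}
\end{equation}
for each localized $h$ centered on soliton $j$.

\emph{Modulation equations.} We differentiate the four conditions in (\ref{dec}) and use equation (\ref{eta}). This gives a linear system for $(\nu,a,\dot\xi)$. Its matrix is an $O(\eps+E)$ perturbation of a diagonal matrix with entries of modulus $\cP'/2$, $\cP'/2$, $\|\partial_xU\|^2$, and $\|\partial_yU\|^2$. All right-hand sides are $O(E)$. The first two are $O(\eps E+E^2)$, by (\ref{coupl}) and the identities
\[
\ip U{-iS_\mu''(U)\eta}=0,\qquad\ip{i\partial_\mu U}{-iS_\mu''(U)\eta}=\ip U\eta=\ip{U-Q}\eta .
\]
Hence
\begin{equation}
|\dot\xi|\leq CE,\qquad|a|+|\nu|\leq C(\eps E+E^2).
\label{mod}
\end{equation}
Since $\eps z\leq\tau_0$ and $\delta z\leq c$, integration gives
\[
|\xi|\leq C(\delta+cM),\qquad|\mu-\bar\mu(\eps z)|\leq C(\eps+M^2\delta).
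\]
The last two conditions in (\ref{boot}) therefore hold with room to spare.

\emph{Tails.} Equation (\ref{eta}) can be written as
\[
\partial_z\eta=i\Delta\eta+(i\Omega-\eps\Omega')\eta+\dot\xi\cdot\nabla\eta+\mathcal F,
\]
where $\Omega=f(|w|^2)+V-\mu-a$ is real and $\Omega'=|w|^{2m}+q\geq0$. Every term of $\mathcal F$ contains a localized factor, and $\|\,|\bx|\mathcal F\|\leq CE$. Pairing with $|\bx|^2\eta$ gives $\frac d{dz}\|\,|\bx|\eta\|\leq CE$. Thus $\|\,|\bx|\eta\|\leq CM\delta(1+z)$.

Let $\zeta$ be the sum over $j$ of the $L^2$ norms of $\eta_j$ outside the disk of radius $\sigma/8$ about its own center. Then $\zeta\leq CM\delta^2(1+1/z)$. Using $z_f=2D/v$, we find
\begin{equation}
\zeta\leq CM\delta/D,\qquad v\int_{z_f}^z\zeta^2dz'\leq CM^2\delta^2(c+1/D).
\label{tail}
\end{equation}

\emph{The Lyapunov functional.} Let $\rho_j=|w_j|^2$ and $\Pi=F(\rho_1+\rho_2)-F(\rho_1)-F(\rho_2)$, so that $\partial\Pi/\partial\rho_j=V_j$ and $0\leq\Pi\leq\rho_1\rho_2$. Define
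\[
\mathcal H_j=S_{\mu_j}(w_j)-S_{\mu_j}(Q_j)-\ip{S_{\mu_j}'(Q_j)}{\eta_j},\qquad\mathcal B=\frac12\int\Pi\,d\bx .
\]
Taylor's theorem gives $\mathcal H_j=\frac12\ip{S_\mu''(U)\eta_j}{\eta_j}+O((\eps+E)\|\eta_j\|_{H^1}^2)$. Also $\ip U{\eta_j}=O(\eps\|\eta_j\|)$. By (\ref{coer}), $\mathcal H_j$ is therefore comparable to $\|\eta_j\|_{H^1}^2$. Its derivative is
\[
\dot{\mathcal H}_j=\ip\cD{\partial_z\eta}+\dot\mu\left[\ip{\cD-S_\mu''(Q)\eta}{\partial_\mu Q}+\tfrac12\|\eta\|^2\right].
\]
The last term is $O(\eps E^2+E^4)$.

We insert equation (\ref{eta}) into the first term, noting that $\ip\cD{i\cD}=0$. By equation (\ref{Q}), $S_\mu'(Q)\in\eps\cS$. Phase and translation invariance of $S_\mu$ then give
\[
\ip\cD{iw}=-\ip{S_\mu'(Q)}{i\eta}=O(\eps E),\qquad\ip\cD{\nabla w}=-\ip{S_\mu'(Q)}{\nabla\eta}=O(\eps E).
\]
Moreover, $\ip\cD h=O(E)$ for localized $h$. Using (\ref{coupl}) and (\ref{mod}), we arrive at
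\begin{equation}
\dot{\mathcal H}_j=\ip{S_{\mu_j}'(w_j)}{iV_jw_j}-\eps\ip{\cD_j}{\ell_j(\mathbf w)-\Lambda(Q_j)}+O(\eps E^2+E^3),
\label{Hdot}
\end{equation}
where $\mathbf w=(w_1,w_2)$ and $\ell_j(\mathbf w)=(|w_j|^{2m}+q_j)w_j$.

\emph{The loss terms.} The map $\ell=(\ell_1,\ell_2)$ is the gradient on $\mathbb C^2\simeq\mathbb R^4$ of the convex function
\[
\frac1{2m+2}\int_0^{2\pi}|w_1+e^{i\varphi}w_2|^{2m+2}\frac{d\varphi}{2\pi}=\frac1{2m+2}\sum_{k=0}^{m+1}\binom{m+1}k^2\rho_1^{m+1-k}\rho_2^k .
\]
Its Jacobian $\ell'$ is therefore nonnegative. With $\mathbf Q=(Q_1,Q_2)$ and $\boldsymbol\eta=(\eta_1,\eta_2)$,
\[
\nabla\big[\ell(\mathbf w)-(\Lambda(Q_1),\Lambda(Q_2))\big]=\ell'(\mathbf w)\nabla\boldsymbol\eta+[\ell'(\mathbf w)-\ell'(\mathbf Q)]\nabla\mathbf Q+O_{L^2}(\delta^6).
\]
The first term has a nonnegative pairing with $\nabla\boldsymbol\eta$, and the second is $O(E)$ in $L^2$. The functions $\cD_j+\Delta\eta_j$ and $\ell_j(\mathbf w)-\Lambda(Q_j)$ are also $O(E)$ in $L^2$. After an integration by parts, we obtain
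\begin{equation}
-\eps\sum_j\ip{\cD_j}{\ell_j(\mathbf w)-\Lambda(Q_j)}\leq C\eps E^2 .
\label{loss}
\end{equation}

\emph{The interaction terms.} We differentiate $\mathcal B$ in the variables $u_j$, using equation (\ref{frame}) and $\dot{\mathbf s}=(v,0)$. By (\ref{coupl}),
\begin{equation}
\dot{\mathcal B}=\sum_j\ip{S_{\mu_j}'(w_j)}{iV_jw_j}-\frac v2\int V_2\,\partial_x\rho_2\,d\bx+O(\eps E^2).
\label{Bdot}
\end{equation}
The sum cancels the first term of equation (\ref{Hdot}) in the derivative of $\mathcal H_1+\mathcal H_2-\mathcal B$.

To estimate the integral, take a cutoff $\chi$ with bounded gradient. Let it equal $1$ within distance $\sigma/4$ of center 1 and vanish beyond distance $\sigma/2$. Since $\partial_x\Pi=V_1\partial_x\rho_1+V_2\partial_x\rho_2$,
\[
\int V_2\partial_x\rho_2\,d\bx=\int\left[(1-\chi)V_2\partial_x\rho_2-\chi V_1\partial_x\rho_1-\Pi\,\partial_x\chi\right]d\bx .
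\]
Let $O_l$ be the exterior of the disk of radius $\sigma/4$ about center $l$. Then both this integral and $\mathcal B$ are bounded by
\[
C\sum_j\int_{O_l}|w_l|^2\,|w_j|\,(|w_j|+|\nabla w_j|)\,d\bx .
\]
On $O_l$, the profile $Q_l$ is $O(\delta^6)$, so $w_l$ can be replaced by $\eta_l$. We also have
\[
|w_j|(|w_j|+|\nabla w_j|)\leq C+C(1+|\eta_j|)(|\eta_j|+|\nabla\eta_j|).
\]
The 2D inequality $\|u\|_{L^4}^2\leq C\|u\|\,\|u\|_{H^1}$, applied to $\eta_l$ times a cutoff, gives $\|\eta_l\|_{L^4(O_l)}^2\leq C\zeta E$. H\"older's inequality then yields
\begin{equation}
\mathcal B+\left|\int V_2\partial_x\rho_2\,d\bx\right|\leq C(\zeta^2+\zeta E^2+E^4)\leq C(\zeta^2+E^4).
\label{drift}
\end{equation}

\emph{Closing the estimate.} Equations (\ref{Hdot})--(\ref{drift}) imply
\[
\frac d{dz}(\mathcal H_1+\mathcal H_2-\mathcal B)\leq C\left(\eps E^2+E^3+v\zeta^2+vE^4\right).
\]
We integrate from $z_f$, where $E\leq C\delta$, and use (\ref{boot}), (\ref{tail}), (\ref{drift}), and $z\leq cv$. This gives
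\[
E^2(z)\leq C\delta^2\left[1+M^4(c+1/D)\right]+C\eps\int_{z_f}^zE^2dz' .
\]
Choose $M^2=8Ce^{C\tau_0}$. Then choose $c$ and $v_0$ so that $M^4(c+1/D)\leq1$, which is possible because $D\geq D_0\ln v$. Gronwall's inequality gives $E\leq M\delta/2$. All the conditions in (\ref{boot}) are thus strictly improved, and the solution and its decomposition extend to $Z$. The remaining statements of Proposition \ref{stab} follow from (\ref{coupl}) and (\ref{mod}). $\square$

\end{document}
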